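\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\Fix{\mathrm{Fix}}
\newcommand\BS{\mathrm{BS}}
\newcommand\XX{\mathbf{X}}
\newcommand\LL{\mathbf{L}}
\newcommand\CC{\mathcal{C}}
\title[High transitivity and mixing without acylindricity]{High transitivity and subgroup mixing without acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a countable group with an action of general type on a Gromov hyperbolic space. We prove that if the action on the limit set is topologically free, then the group admits a faithful highly transitive action. This was known for acylindrical actions and for actions on trees. Thus, when the action on the limit set is faithful, the group is highly transitive if and only if it is mixed identity free, and we extend this equivalence to finite index overgroups. We deduce that irreducible non-affine Kac--Moody groups over finite fields are highly transitive modulo their center, which answers a question of Belk, Fournier-Facio, Hyde and Zaremsky, and we determine which cocompactly cubulated groups are highly transitive. The same construction shows that the action by conjugation on the closure of the torsion-free convex cocompact subgroups of the second kind is topologically $\mu$-mixing, for every action of general type and every generating measure $\mu$. We also prove the high transitivity theorem for actions on the circle.
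\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a countable group $\Gamma$ on a Gromov hyperbolic space $X$ is of \textbf{general type} if $\Gamma$ contains two loxodromic elements with no common fixed point in $\partial X$. Its \textbf{limit set} $L(\Gamma)$ is the set of accumulation points of an orbit in $\partial X$. Neither the space nor the action is assumed to be proper. Besides acylindrically hyperbolic groups, the groups with such an action include the non-solvable Baumslag--Solitar groups $\BS(m,n)$, and also finitely presented simple groups, such as those of Burger--Mozes and the Kac--Moody groups of \cite{CR}.

In this article, we study the transitive actions of these groups, or equivalently their space of subgroups $\Sub(\Gamma)$ with the action by conjugation. We consider two properties. The group $\Gamma$ is \textbf{highly transitive} if it acts faithfully on an infinite set, transitively on $r$-tuples of distinct points for every $r$. Given a probability measure $\mu$ on $\Gamma$, with random walk $(G_k)_{k\in\mathbb N}$, the action on an invariant subset of $\Sub(\Gamma)$ is \textbf{topologically $\mu$-mixing} if
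\[\lim_{k\to\infty}\mathbb P\left(U\cap G_kVG_k^{-1}\neq\emptyset\right)=1\]
for all non-empty relatively open subsets $U$ and $V$.

Both properties are well understood when $\Gamma$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. The authors of \cite{HO} proved that such a group is highly transitive. The authors of \cite{HMO} proved topological $\mu$-mixing on the closure of its convex cocompact subgroups of infinite index, when the support of $\mu$ is bounded, symmetric and generating (see also \cite{AG} for topological transitivity). Without acylindricity, the known results concern particular spaces. High transitivity was obtained in \cite{GGS} for unbounded, center-free, Zariski dense countable subgroups of $\mathrm{SL}_2$ over a local field, and in \cite{FLMS} for groups with a minimal action of general type on a tree which is topologically free on the boundary. Mixing was obtained in \cite{Bon} for the piece $\mathcal K_\infty$ of the perfect kernel of $\BS(m,n)$, under the same assumptions on $\mu$ as above.

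There is also an algebraic obstruction. By \cite{HO}, a highly transitive group which does not contain the finitary alternating group is mixed identity free (MIF). Rybak \cite{Ryb} showed that a group with an action of general type which is faithful on the limit set is MIF exactly when the action on the limit set is topologically free. Our main result says that there is no other obstruction, even when only a finite index subgroup acts.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable group and let $\Gamma_0\leq\Gamma$ be a subgroup of finite index. Assume that $\Gamma_0$ has an action of general type on a hyperbolic space which is faithful on $L(\Gamma_0)$. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is highly transitive;
\item $\Gamma$ is MIF;
\item the action of $\Gamma_0$ on $L(\Gamma_0)$ is topologically free, and $\Gamma$ has no non-trivial finite normal subgroup.
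\end{enumerate}
\end{theorem}

The new implication is $(3)\Rightarrow(1)$. When $\Gamma_0=\Gamma$, the condition on finite normal subgroups is automatic, and this implication contains the high transitivity theorems of \cite{HO}, \cite{GGS} and \cite{FLMS} quoted above. We will in fact show that faithful highly transitive actions are generic in an explicit Cantor subset of $\Sub(\Gamma)$ (Theorem~\ref{generic}).

The authors of \cite[Question 3.5]{BFFHZ} asked whether finitely presented simple Kac--Moody groups are highly transitive, and whether they are MIF. The second question was answered in \cite{Ryb}, and the first one remained open. We answer it, without assuming simplicity or finite presentability.

\begin{corollary}\label{km}
Let $\Gamma$ be the quotient by its center of a split minimal Kac--Moody group over a finite field, whose Weyl group is irreducible, infinite and non-affine. Then $\Gamma$ is highly transitive.
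\end{corollary}

By \cite{CR}, these groups include finitely presented simple groups with property (T). Allowing $\Gamma_0\neq\Gamma$ in Theorem~\ref{main} lets us treat lattices in products which permute the factors. This leads to a complete answer for cubulated groups.

\begin{corollary}\label{cube}
Let $\Gamma$ be an infinite group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is highly transitive;
\item $\Gamma$ is MIF;
\item no finite index subgroup of $\Gamma$ has two non-trivial normal subgroups, equal or not, which centralize each other.
\end{enumerate}
\end{corollary}

We now turn to mixing. A subgroup $\Lambda\leq\Gamma$ is \textbf{convex cocompact} if it is finitely generated and its orbit maps are quasi-isometric embeddings into $X$. As for Kleinian groups, it is \textbf{of the second kind} if $L(\Lambda)\neq L(\Gamma)$. Let $\CC$ be the set of convex cocompact subgroups of the second kind, and let $\CC_0\subseteq\CC$ consist of the torsion-free ones.

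\begin{theorem}\label{mixing}
Let $\Gamma$ be a countable group with an action of general type on a hyperbolic space. Let $\mu$ be any probability measure whose support generates $\Gamma$ as a semigroup. Then:
\begin{enumerate}
\item the action by conjugation on $\overline{\CC_0}$ is topologically $\mu$-mixing;
\item if $\Gamma$ contains a loxodromic WPD element and has no non-trivial finite normal subgroup, the same holds on $\overline{\CC}$.
\end{enumerate}
\end{theorem}

For $\BS(m,n)$ acting on its Bass--Serre tree, $\overline{\CC_0}$ is the piece $\mathcal K_\infty$. In the second item, $\CC$ is the set of convex cocompact subgroups of infinite index (Remark~\ref{compare}). So the two mixing results quoted above hold without any boundedness or symmetry assumption on $\mu$.

Finally, Le Boudec and Matte Bon \cite{LBMB} showed that failure of topological freeness restricts transitivity in two settings, trees and the circle. The converse for trees is the theorem of \cite{FLMS}. We prove the converse for the circle.

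\begin{theorem}\label{circle}
Let $\Gamma$ be a countable group of homeomorphisms of the circle whose action is extremely proximal. Then $\Gamma$ is highly transitive if and only if it is MIF, if and only if the action is topologically free.
\end{theorem}

The results on hyperbolic spaces fit together as follows.

\begin{center}\small
\begin{tabular}{c|c|c|c}
 & Acylindrical actions & Trees & All hyperbolic spaces\\
\hline
High & trivial finite radical & topologically free & topologically free\\
transitivity & \cite{HO} & \cite{FLMS} & Theorem~\ref{main}\\
\hline
$\mu$-mixing & bounded symmetric & $\BS(m,n)$, bounded & every generating $\mu$\\
 & support \cite{HMO} & symmetric support \cite{Bon} & Theorem~\ref{mixing}
\end{tabular}
\end{center}

Our general scheme is not new. Building a point stabilizer by successive free products, each of which matches two tuples of cosets, is the method of \cite{HO}. It was carried out by ping-pong on the projective line in \cite{GGS}, and the Baire formulation in $\Sub(\Gamma)$ follows \cite{GLMS}. Likewise, transitivity and mixing are deduced from free products in \cite{AG,HMO,Bon}. What replaces acylindricity here is that a convex cocompact subgroup acts properly outside its limit set, however large the stabilizers in $\Gamma$ are. All the estimates are made relative to that subgroup. Topological freeness is then needed for only finitely many elements at each step.

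In Section~\ref{prelim} we collect the background. In Section~\ref{pasting} we prove a pasting lemma for convex cocompact subgroups. We apply it in Section~\ref{proofs} to prove Theorems~\ref{main} and~\ref{mixing}. Section~\ref{applications} contains the proofs of the two corollaries and of Theorem~\ref{circle}.

\section{Preliminaries and notations}\label{prelim}

An action on a topological space $Z$ is \textbf{topologically free} if the fixed point set of every non-trivial element has empty interior. It is \textbf{extremely proximal} if, for all non-empty open $U,V\subseteq Z$, some element sends $Z\smallsetminus U$ into $V$. The \textbf{support} of an element is the set of points that it moves. A group is \textbf{icc} if its non-trivial conjugacy classes are infinite.

\subsection{Space of subgroups}

We regard $\Sub(\Gamma)$ as a compact subset of $\{0,1\}^\Gamma$. A subgroup $\Lambda$ gives the right action of $\Gamma$ on $\Lambda\backslash\Gamma$. We call a tuple $(g_1,\ldots,g_r)\in\Gamma^r$ \textbf{$\Lambda$-distinct} if the cosets $\Lambda g_j$ are pairwise distinct.

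\begin{lemma}\label{baire}
Let $\Gamma$ be countably infinite and let $\mathcal S\subseteq\Sub(\Gamma)$ be non-empty. Assume that every $\Lambda\in\mathcal S$ has the following properties:
\begin{itemize}
\item[(B1)] every finite subset of $\Gamma\smallsetminus\{1\}$ is disjoint from some conjugate of $\Lambda$;
\item[(B2)] for all $\Lambda$-distinct tuples $(g_j)$ and $(g_j')$ of the same length $r\geq1$, every neighborhood of $\Lambda$ contains some $\Lambda'\in\mathcal S\smallsetminus\{\Lambda\}$ for which there is $h\in\Gamma$ with $g_jhg_j'^{-1}\in\Lambda'$ for all $j$.
\end{itemize}
Then $\overline{\mathcal S}$ is a Cantor set, and the action on $\Lambda\backslash\Gamma$ is faithful and highly transitive for all $\Lambda$ in a dense $G_\delta$ subset of $\overline{\mathcal S}$.
\end{lemma}

\begin{proof}
By (B2), $\overline{\mathcal S}$ has no isolated point. Given two tuples of the same length, consider the set of $\Lambda\in\overline{\mathcal S}$ such that either one of the tuples is not $\Lambda$-distinct, or some $h$ satisfies $\Lambda g_jh=\Lambda g_j'$ for all $j$. This set is open, and it is dense by (B2). Given a finite subset of $\Gamma\smallsetminus\{1\}$, the set of $\Lambda\in\overline{\mathcal S}$ having a conjugate disjoint from it is open, and it is dense by (B1). By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. Its elements give faithful actions, hence actions on infinite sets, which are $r$-transitive for every $r$.
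\end{proof}

\subsection{Hyperbolic spaces}

Hyperbolic spaces are geodesic. We refer to \cite{DSU} for the facts in this subsection. The Gromov product $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$ satisfies
\begin{align}
(x|y)_p+(p|y)_x&=d(p,x),\label{sum}\\
(x|y)_q&\geq (x|y)_p-(q|x)_p.\label{base}
\end{align}
Indeed, the two sides of \eqref{base} differ by $d(p,q)-(q|y)_p\geq0$.

The product extends to points $x,y$ of the metrizable space $\overline X=X\cup\partial X$. It is infinite exactly when $x=y\in\partial X$, and $x_k\to\xi\in\partial X$ if and only if $(x_k|\xi)_p\to\infty$. We fix $\delta>0$ large enough for the following two properties. First, if $x_k\to x$ and $y_k\to y$, then the cluster values of $(x_k|y_k)_p$ are within $\delta$ of $(x|y)_p$. Second, for all $x,y,z\in\overline X$,
\begin{equation}\label{hyp}
(x|z)_p\leq C\ \text{ and }\ (y|z)_p>C+\delta\quad\Longrightarrow\quad (x|y)_p\leq C+\delta.
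\end{equation}

A group with unbounded orbits has a non-empty limit set. If the limit set has at least two points, the group contains a loxodromic element. If moreover there is no finite orbit in $\partial X$, the action is of general type. A loxodromic element $\gamma$ has exactly two periodic points $\gamma^\pm$ in $\partial X$, and $\gamma^k$ converges to $\gamma^+$ uniformly outside every neighborhood of $\gamma^-$. For an action of general type of $\Gamma$, we will use the following facts.
\begin{itemize}
\item[(F1)] The set $L(\Gamma)$ has no isolated point and is the smallest non-empty closed invariant subset of $\partial X$. The action on it is extremely proximal.
\item[(F2)] A normal subgroup either has bounded orbits and acts trivially on $L(\Gamma)$, or is of general type with limit set $L(\Gamma)$. Finite index subgroups are of general type with limit set $L(\Gamma)$.
\end{itemize}

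\begin{lemma}\label{nowhere}
If $\Gamma$ is of general type and $\Lambda\leq\Gamma$ satisfies $L(\Lambda)\neq L(\Gamma)$, then the closed set $L(\Lambda)$ is nowhere dense in $L(\Gamma)$.
\end{lemma}

\begin{proof}
Take two distinct points $x,y$ in the $\Lambda$-invariant set $L(\Gamma)\smallsetminus L(\Lambda)$. Let $\xi\in L(\Lambda)$ be the limit of $\lambda_ko$, with $\lambda_k\in\Lambda$ and $o\in X$. By \eqref{hyp}, after extracting and possibly exchanging $x$ and $y$, the sequence $(\lambda_k^{-1}o|x)_o$ is bounded. Identity \eqref{sum} holds up to $2\delta$ for boundary points, so $(\lambda_ko|\lambda_kx)_o\to\infty$. Hence $\lambda_kx\to\xi$.
\end{proof}

A loxodromic element $f$ is \textbf{WPD} if, for every $K$ and $o\in X$, there is $m$ such that only finitely many elements of $\Gamma$ move both $o$ and $f^mo$ by at most $K$.

\subsection{Random walks on groups}

We write $G_k=S_1\cdots S_k$, where the $S_i$ are independent with law $\mu$. The element $G_k^{-1}$ has the same law as the $k$-th position of the walk driven by $\mu^{-1}\colon g\mapsto\mu(g^{-1})$.

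\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{MT}}]\label{mt}
Let a countable group act on a hyperbolic space $X$. Assume that the semigroup generated by the support of $\mu$ contains two loxodromic elements with no common fixed point. Then $G_ko$ converges almost surely to a point of $\partial X$, whose law $\nu$ has no atom. The probability that $G_k$ is loxodromic tends to $1$.
\end{theorem}

The separability of $X$ assumed in \cite{MT} is unnecessary by \cite[Remark 4]{GST}. If the support of $\mu$ generates $\Gamma$ as a semigroup, the equation $\nu=\sum_g\mu(g)g\nu$ shows that the support of $\nu$ is invariant. It is then equal to $L(\Gamma)$ by (F1).

\subsection{Mixed identities}

A \textbf{mixed identity} of $\Gamma$ is a non-trivial element of some $\Gamma*F_n$ which is killed by every retraction onto $\Gamma$. The group is \textbf{MIF} if it has none. Replacing each variable by a suitable power, one sees that finite index subgroups of MIF groups are MIF. In particular, MIF groups are icc.

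\begin{theorem}[{\cite[Theorem 5.9]{HO}}]\label{ho}
A countable highly transitive group either is MIF, or has a normal subgroup isomorphic to the group of finitely supported even permutations of $\mathbb N$.
\end{theorem}

The next lemma is due to Rybak \cite{Ryb} for limit sets and to Le Boudec and Matte Bon \cite{LBMB} for the circle. We recall the short argument.

\begin{lemma}\label{identity}
Let $\Gamma$ act faithfully on $Z$, where either $Z$ is the limit set of an action of general type, or $Z$ is the circle and the action is extremely proximal. If the action is not topologically free, then every non-empty open subset of $Z$ contains the support of a non-trivial element, and $\Gamma$ is not MIF.
\end{lemma}

\begin{proof}
The first claim follows from extreme proximality, by conjugating an element which fixes an open set pointwise.

There are non-empty open sets $U_1,\ldots,U_4,V_1,\ldots,V_4$ such that every $g\in\Gamma$ satisfies $gU_j\cap V_j=\emptyset$ for some $j$. On the circle, this is because linked pairs of points cannot be sent to unlinked ones. On a limit set, it is because the cross-ratio $(\xi_1|\xi_2)_o+(\xi_3|\xi_4)_o-(\xi_1|\xi_3)_o-(\xi_2|\xi_4)_o$ of distinct points is unbounded, while it is invariant and locally constant up to a bounded error.

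Choose non-trivial $a_j$ and $b_j$ supported in $U_j$ and $V_j$, and put $w_j=y_j[xa_jx^{-1},b_j]y_j^{-1}$, where $x,y_1,\ldots,y_4$ are variables. Every substitution kills some $w_j$, so $[[w_1,w_2],[w_3,w_4]]$ is a mixed identity.
\end{proof}

\section{Pasting convex cocompact subgroups}\label{pasting}

\subsection{Actions on several spaces}\label{several}

To handle finite index overgroups, we work in the following setting. The countable group $\Gamma$ acts on a disjoint union $X_1\sqcup\cdots\sqcup X_d$ of hyperbolic spaces, each element mapping each $X_i$ isometrically onto some $X_j$. We denote by $N$ the finite index normal subgroup which preserves every $X_i$. We assume that its action on each $X_i$ is of general type, with limit set $L_i$. A reader interested only in Theorem~\ref{mixing}, or in the case $\Gamma_0=\Gamma$ of Theorem~\ref{main}, can take $d=1$ and $N=\Gamma$.

The group $\Gamma$ acts, permuting the factors, on the products
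\[\XX=\prod_iX_i,\qquad\overline\XX=\prod_i\overline{X_i},\qquad\LL=\prod_iL_i.\]
Distances and Gromov products are computed in each factor, so they are vectors with $d$ entries. \emph{An inequality, strict or not, is meant to hold in every coordinate}, and a real number stands for a constant vector. Thus \eqref{sum}, \eqref{base} and \eqref{hyp} remain valid. Applying an element of $\Gamma$ to all the points involved permutes the entries of these vectors, so it preserves any comparison with a real number.

We fix $o\in\XX$, write $(x|y)=(x|y)_o$, and denote by $\|g\|=\|g^{-1}\|$ the smallest entry of $d(o,go)$. A subgroup $\Lambda$ is \textbf{convex cocompact} if it is finitely generated and the word length of $\lambda\in\Lambda$ is bounded by an affine function of $\|\lambda\|$. Let $L_i(\Lambda)$ be the limit set of $\Lambda\cap N$ in $\partial X_i$, and let
\[\Omega(\Lambda)=\prod_i\big(L_i\smallsetminus L_i(\Lambda)\big)=\Big\{\xi\in\LL\ \Big|\ \sup_{\lambda\in\Lambda}(\lambda o|\xi)<\infty\Big\}.\]
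One has $\Omega(g\Lambda g^{-1})=g\Omega(\Lambda)$. We say that $\Lambda$ is \textbf{of the second kind} if $\Omega(\Lambda)\neq\emptyset$. For $d=1$ these are the notions of the introduction, and we define the conjugation invariant sets $\CC$ and $\CC_0$ as there. Both contain the trivial subgroup.

\subsection{Separated families}

Let $\Lambda\leq\Gamma$. A finite family $(x_e)$ of points of $\overline\XX$ is \textbf{$C$-separated over $\Lambda$} if, for all $\lambda\in\Lambda$ and all indices $e,f$:
\begin{itemize}
\item[(S1)] $(\lambda o|x_e)\leq C$;
\item[(S2)] $(x_e|\lambda x_f)\leq C$, unless $e=f$ and $\lambda=1$.
\end{itemize}
A finite family $(\xi_e)$ of points of $\Omega(\Lambda)$ is \textbf{free over $\Lambda$} if $\xi_e$ and $\lambda\xi_f$ have no common coordinate, unless $e=f$ and $\lambda=1$.

\begin{lemma}\label{proper}
Let $\Lambda$ be convex cocompact and let $(\xi_e)$ be a finite family in $\Omega(\Lambda)$.
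\begin{enumerate}
\item There are open neighborhoods $U_e\subseteq\overline\XX$ of the $\xi_e$, a constant $C$ and a finite set $F\subseteq\Lambda$ such that, for $x\in U_e$ and $y\in U_f$, one has $(\lambda o|x)\leq C$ for all $\lambda\in\Lambda$, and $(x|\lambda y)\leq C$ for all $\lambda\in\Lambda\smallsetminus F$.
\item If the family is free over $\Lambda$, one can choose the $U_e$ and $C$ so that every family in $\prod_eU_e$ is $C$-separated over $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C_0$ with $(\lambda o|\xi_e)\leq C_0-\delta$ for all $\lambda$ and $e$. Let $U_e$ be an open neighborhood of $\xi_e$ on which $(\,\cdot\,|\xi_e)>C_0$. By \eqref{hyp}, $(\lambda o|x)\leq C_0$ for all $x\in U_e$. The set $F=\{\lambda\in\Lambda\mid\|\lambda\|\leq2C_0+\delta\}$ is finite. If $\lambda\notin F$ and $y\in U_f\cap\XX$, then \eqref{sum} gives
\[(\lambda o|\lambda y)=d(o,\lambda o)-(o|\lambda y)_{\lambda o}>C_0+\delta,\]
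because $(\lambda^{-1}o|y)\leq C_0$. Hence $(x|\lambda y)\leq C_0+\delta$ for $x\in U_e$, by \eqref{hyp}. Passing to the limit in $y$, we get (1) with $C=C_0+2\delta$.

For (2), only the finitely many conditions (S2) with $\lambda\in F$ remain. In each of them $(\xi_e|\lambda\xi_f)$ is finite, so it suffices to shrink the $U_e$ and increase $C$.
\end{proof}

In particular, the stabilizer in $\Lambda$ of a point of $\Omega(\Lambda)$ is finite.

\subsection{The pasting lemma}

Let $\mathcal G$ be a finite connected graph in the sense of \cite{Serre}. Assign a convex cocompact subgroup $\Lambda_v\leq\Gamma$ to each vertex $v$, and an element $t_e\in\Gamma$ to each edge $e$, with $t_{\overline e}=t_e^{-1}$. A \textbf{reduced word} is an expression
\[w=\lambda_0t_{e_1}\lambda_1\cdots t_{e_r}\lambda_r,\]
where $e_1,\ldots,e_r$ is an edge path with vertices $v_0,\ldots,v_r$, where $\lambda_j\in\Lambda_{v_j}$, and where $\lambda_j\neq1$ whenever $e_{j+1}=\overline{e_j}$. The reduced words with $v_0=v_r=v$ are the normal forms in the fundamental group, based at $v$, of the graph of groups with vertex groups $\Lambda_u$ and trivial edge groups. This group is the free product of the $\Lambda_u$ and of $\pi_1(\mathcal G,v)$. We denote its image in $\Gamma$ by $\Lambda'_v$.

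The following lemma is a form of the usual local-to-global argument. The point is that its threshold depends only on $C$ and $\delta$.

\begin{lemma}\label{paste}
Let $R\geq1$. Assume that, for every vertex $v$, the points $t_eo$ indexed by the edges with source $v$ form a $C$-separated family over $\Lambda_v$. Assume also that $\|t_e\|\geq D:=4C+4\delta+R$ for every $e$. Then, for every $v$:
\begin{enumerate}
\item $\Lambda'_v$ is convex cocompact and isomorphic to the above free product;
\item $\|w\|\geq R$ for every $w\in\Lambda_v'\smallsetminus\Lambda_v$;
\item if the family at $v$ remains $C$-separated when a point $\zeta\in\LL$ is added to it, then $\zeta\in\Omega(\Lambda_v')$, so that $\Lambda'_v\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $r\geq1$ that every reduced word $w$ satisfies
\begin{align}
(\lambda_0t_{e_1}o|wo)&\geq D-2C-\delta,\label{start}\\
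\|w\|&\geq rR+\sum_{j=0}^r\|\lambda_j\|.\label{length}
\end{align}
Note that $D-2C-\delta>C+\delta$. Write $t=t_{e_1}$ and $w=\lambda_0tw'$. We first claim that
\begin{equation}\label{turn}
(t^{-1}o|w'o)\leq C+\delta.
\end{equation}
If $r=1$, this follows from (S1). If $r\geq2$, then $(t^{-1}o|\lambda_1t_{e_2}o)\leq C$ by (S2), since $w$ is reduced. The claim then follows from \eqref{start} for $w'$ and from \eqref{hyp}.

By \eqref{turn} we have $(o|tw'o)_{to}\leq C+\delta$, so $(to|tw'o)\geq D-C-\delta$ by \eqref{sum}. Put $q=\lambda_0^{-1}o$. By (S1), $(q|to)\leq C$. Thus \eqref{base} and \eqref{hyp} give
\[(to|tw'o)_q\geq D-2C-\delta\qquad\text{and}\qquad(q|tw'o)\leq C+\delta.\]
Translating the first inequality by $\lambda_0$ gives \eqref{start}. Moreover,
\begin{align*}
d(q,tw'o)&=d(q,o)+d(o,to)+d(to,tw'o)-2(o|tw'o)_{to}-2(q|tw'o)\\
&\geq\|\lambda_0\|+D+\|w'\|-4(C+\delta).
\end{align*}
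So $\|w\|\geq\|\lambda_0\|+R+\|w'\|$, which gives \eqref{length}.

Inequality \eqref{length} proves (2), and shows that the free product embeds in $\Gamma$. For the natural finite generating set of the free product, the word length of $w$ is at most $r$ plus the sum of the word lengths of the $\lambda_j$. By \eqref{length} and convex cocompactness of the $\Lambda_u$, this is bounded by an affine function of $\|w\|$. This proves (1).

For (3), let $w\in\Lambda_v'$. If $w\in\Lambda_v$, then $(\zeta|wo)\leq C$ by (S1). Otherwise $(\zeta|\lambda_0t_{e_1}o)\leq C$ by (S2), so $(\zeta|wo)\leq C+\delta$ by \eqref{start} and \eqref{hyp}.
\end{proof}

\section{Generic points and random points of the limit set}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

We will deduce Theorem~\ref{main} from the following more precise statement.

\begin{theorem}\label{generic}
In the setting of Subsection~\ref{several}, assume that $\Gamma$ is icc and that $N$ acts topologically freely on every $L_i$. Then $\overline\CC$ and $\overline{\CC_0}$ are Cantor sets. Each of them has a dense $G_\delta$ subset consisting of subgroups $\Lambda$ for which the action on $\Lambda\backslash\Gamma$ is faithful and highly transitive.
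\end{theorem}

The proof has two steps. We first find free families of the form $(g_1\xi,\ldots,g_r\xi)$, for a prescribed $\Lambda$-distinct tuple $(g_j)$. We then paste $r$ loops to $\Lambda$ along two such families.

\subsubsection{Finding free families}

We keep the assumptions of Theorem~\ref{generic}. Some element of $N$ is loxodromic on every $X_i$. To see this, apply Theorem~\ref{mt} to the uniform measure on a finite symmetric subset of $N$ which contains two independent loxodromic elements for each factor. Such an element $\gamma$ has attracting and repelling points $\gamma^\pm\in\LL$. The orbit $N\gamma^+$ need not be dense in $\LL$, so we argue inside this orbit.

\begin{lemma}\label{orbit}
Let $\gamma\in N$ be loxodromic on every $X_i$, and give $Y=N\gamma^+$ the topology induced by $\LL$.
\begin{enumerate}
\item Every non-empty open set $V\subseteq Y$ has finitely many $N$-translates which cover $Y$.
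\item If $A\subseteq L_i$ is closed and nowhere dense, then $\{\xi\in Y\mid\xi_i\in A\}$ is closed and nowhere dense in $Y$.
\item If $g\in\Gamma\smallsetminus\{1\}$, the set of $\xi\in Y$ such that $\xi$ and $g\xi$ have a common coordinate is closed and nowhere dense in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\gamma^+\in V$. The stabilizer of each $\gamma^-_i$ has infinite index in $N$. By B.~H.~Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. So we can choose successively $m_0,\ldots,m_d\in N$ such that no two of the points $m_s\gamma^-$ have a common coordinate. Take neighborhoods $U_i\subseteq L_i$ of $\gamma_i^-$ such that $m_0U_i,\ldots,m_dU_i$ are pairwise disjoint. Fix $k$ such that $\gamma^k$ sends $Y\cap\prod_i(L_i\smallsetminus U_i)$ into $V$.

Let $\xi\in Y$. For each of the $d$ values of $i$, at most one of the $d+1$ values of $s$ satisfies $\xi_i\in m_sU_i$. Hence $\gamma^km_s^{-1}\xi\in V$ for some $s$.

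(2) If this closed set had non-empty interior, then by (1) finitely many translates of $A$ would cover $N\gamma_i^+$, which is dense in $L_i$.

(3) The set in question is the union of the closed sets $\{\xi\in Y\mid g\xi_i=\xi_j\}$, where $gX_i=X_j$. Suppose that one of them contains a non-empty open set $V$. Let $n\in N$ satisfy $V\cap n^{-1}V\neq\emptyset$. For $\xi$ in this intersection,
\[gn\xi_i=n\xi_j=ng\xi_i.\]
So the element $g^{-1}n^{-1}gn$ of $N$ fixes $\xi_i$ for all $\xi$ in a non-empty open subset of $Y$. By (2) and topological freeness, it is trivial.

Thus $g$ centralizes the subgroup $M$ generated by all such $n$. By (1), we can write $Y=n_1V\cup\cdots\cup n_pV$. Every translate $nV$ meets some $n_lV$, and then $n\in n_lM$. So $M$ has finite index in $\Gamma$, which contradicts the icc assumption.
\end{proof}

\begin{lemma}\label{extend}
Let $\Lambda\in\CC$ and let $(\xi_e)$ be a free family over $\Lambda$, possibly empty. Let $(g_1,\ldots,g_r)$ be $\Lambda$-distinct and let $\gamma\in N$ be loxodromic on every $X_i$. Then there is $\xi\in N\gamma^+$ such that the family remains free when $g_1\xi,\ldots,g_r\xi$ are added to it.
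\end{lemma}

\begin{proof}
By Lemma~\ref{nowhere}, each $L_i(g_j^{-1}\Lambda g_j)$ is nowhere dense in $L_i$. By Lemma~\ref{orbit}(2), some $\xi^0\in Y=N\gamma^+$ therefore satisfies $g_j\xi^0\in\Omega(\Lambda)$ for all $j$.

Apply Lemma~\ref{proper}(1) to the points $\xi_e$ and $g_j\xi^0$. We get an open neighborhood $V\subseteq Y$ of $\xi^0$ and a finite set $F\subseteq\Lambda$ with the following property. For $\xi\in V$, the points $g_j\xi$ lie in $\Omega(\Lambda)$, and the enlarged family is free unless, for some $\lambda\in F$:
\begin{itemize}
\item either $\xi$ has a common coordinate with some $g_j^{-1}\lambda\xi_e$;
\item or $\xi$ has a common coordinate with some $g_j^{-1}\lambda g_l\xi$, where $j\neq l$ or $\lambda\neq1$.
\end{itemize}
Each condition of the first type defines a nowhere dense subset of $Y$ by Lemma~\ref{orbit}(2), since the $L_i$ have no isolated point. In a condition of the second type, $g_j^{-1}\lambda g_l\neq1$ because the tuple is $\Lambda$-distinct, so Lemma~\ref{orbit}(3) applies. Finitely many nowhere dense sets cannot cover $V$.
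\end{proof}

\subsubsection{Matching two tuples}

\begin{proof}[Proof of Theorem \ref{generic}]
We check the assumptions of Lemma~\ref{baire} for $\mathcal S=\CC$ and for $\mathcal S=\CC_0$. Let $\Lambda\in\mathcal S$ and let $\gamma\in N$ be loxodromic on every $X_i$.

We begin with (B1). By Lemma~\ref{extend}, there is $n\in N$ such that the single point $n\gamma^+$ is free over $\Lambda$. Put $h_k=n\gamma^k$. By Lemma~\ref{proper}(2), there is $C$ such that $(h_ko|\lambda h_ko)\leq C$ for all large $k$ and all $\lambda\in\Lambda\smallsetminus\{1\}$. By \eqref{sum}, we get $\|h_k^{-1}\lambda h_k\|\geq\|h_k\|-C$. As $\|h_k\|\to\infty$, this proves (B1).

For (B2), let $(g_j)$ and $(g'_j)$ be $\Lambda$-distinct tuples of length $r$. We apply Lemma~\ref{extend} three times: to $(g_j)$ and $\gamma$, to $(g'_j)$ and $\gamma^{-1}$, and to the tuple $(1)$ and $\gamma$. We get $n,m\in N$ and $\zeta\in\LL$ such that the family
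\[g_1n\gamma^+,\ \ldots,\ g_rn\gamma^+,\quad g'_1m\gamma^-,\ \ldots,\ g'_rm\gamma^-,\quad\zeta\]
is free over $\Lambda$. Put
\[h=n\gamma^km^{-1}\qquad\text{and}\qquad t_j=g_jhg_j'^{-1}.\]
As $k\to\infty$, we have $t_jo\to g_jn\gamma^+$ and $t_j^{-1}o\to g_j'm\gamma^-$. In particular $\|t_j\|\to\infty$. By Lemma~\ref{proper}(2), there is $C$ such that, for all large $k$, the $2r+1$ points $t_j^{\pm1}o$ and $\zeta$ form a $C$-separated family over $\Lambda$.

Let $R\geq1$. For $k$ large enough, Lemma~\ref{paste} applies to the graph with one vertex, carrying $\Lambda$, and $r$ loops, carrying the $t_j$. Hence
\[\Lambda'=\langle\Lambda,t_1,\ldots,t_r\rangle\simeq\Lambda*F_r\]
belongs to $\CC$. It differs from $\Lambda$, and it is torsion-free if $\Lambda$ is. Every $w\in\Lambda'\smallsetminus\Lambda$ satisfies $\|w\|\geq R$, so $\Lambda'$ lies in any given neighborhood of $\Lambda$ once $R$ is large. This proves (B2).
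\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F2) and faithfulness, every non-trivial normal subgroup of $\Gamma_0$ is of general type. So $\Gamma$ has no infinite normal torsion subgroup, and $(1)\Rightarrow(2)$ follows from Theorem~\ref{ho}. If (2) holds, then $\Gamma$ is icc and $\Gamma_0$ is MIF, so (3) follows from Lemma~\ref{identity}.

Assume (3). We first check that $\Gamma$ is icc. An element with a finite conjugacy class centralizes some finite index normal subgroup $M$ of $\Gamma$ contained in $\Gamma_0$. The center of $M$ is abelian and normal in $\Gamma_0$, hence trivial. So the centralizer of $M$ embeds in $\Gamma/M$. It is thus a finite normal subgroup of $\Gamma$, hence trivial.

Let $X$ be the space on which $\Gamma_0$ acts, and let $a_1,\ldots,a_d$ represent $\Gamma/\Gamma_0$. The induced $\Gamma$-space $\Gamma\times_{\Gamma_0}X$ is a disjoint union of $d$ copies of $X$. Here $N$ is the normal core of $\Gamma_0$, and it acts on the $i$-th copy through its automorphism $n\mapsto a_i^{-1}na_i$. Each of these actions is of general type and topologically free on the limit set. Theorem~\ref{generic} gives (1).
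\end{proof}

\subsection{Proof of Theorem \ref{mixing}}

We now take $d=1$ and $L=L(\Gamma)$, and we no longer assume that the action on $L$ is faithful. The support of $\mu$ generates $\Gamma$ as a semigroup, and $\nu$ is the law of $\lim_kG_ko$. We show that a random point is free over a given subgroup, and then paste two subgroups along a random edge.

\subsubsection{Escaping the limit set}

For a Borel set $A\subseteq L$, the conditional probability that $\lim_lG_lo\in A$, given $S_1,\ldots,S_k$, is $\nu(G_k^{-1}A)$. By L\'evy's zero-one law, it converges almost surely to the indicator function of this event. Hence
\begin{equation}\label{levy}
\nu(A)>0\quad\Longrightarrow\quad\nu(g_kA)\to1\ \text{ for some sequence }(g_k)\text{ in }\Gamma.
\end{equation}
As $\nu$ has full support, every point of $L$ is then the limit of a sequence $x_k\in g_kA$.

For $\BS(m,n)$ and measures with bounded symmetric support, the next proposition is the main probabilistic step of \cite{Bon}.

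\begin{proposition}\label{null}
If $\Lambda\in\CC$, then $\nu(L(\Lambda))=0$.
\end{proposition}

\begin{proof}
Suppose not, and take $(g_k)$ as in \eqref{levy} for $A=L(\Lambda)$. The orbit $\Lambda o$ is quasi-convex. So there is $Q$ such that $d(p,g\Lambda o)\leq(x|y)_p+Q$ for all $g\in\Gamma$, $p\in X$ and $x,y\in gL(\Lambda)$. Fix distinct $\xi,\eta\in L$ and put $K=(\xi|\eta)+Q+2\delta$. For $h\in\Gamma$, approximating $h\xi$ and $h\eta$ by points of $g_kL(\Lambda)$ shows that
\begin{equation}\label{near}
d(ho,g_k\Lambda o)\leq K\quad\text{for all large }k.
\end{equation}

Let $R>K$, and let $P\subseteq\Gamma o\cap B(o,R)$ be a maximal set of points at mutual distance greater than $2K$. By \eqref{near}, every finite subset of $P$ injects into $g_k\Lambda o\cap B(o,R+K)$ for large $k$. Its cardinality is thus at most the number of $\lambda\in\Lambda$ with $\|\lambda\|\leq2R+2K$. So $P$ is finite.

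We can therefore choose one $k$ for which \eqref{near} holds at $o$ and at every point of $P$. Then $\Gamma o\cap B(o,R)$ lies in the closed $3K$-neighborhood of $g_k\Lambda o$, and $d(o,g_k\lambda o)\leq K$ for some $\lambda\in\Lambda$. Translating by $(g_k\lambda)^{-1}$, we see that $\Gamma o\cap B(o,R-K)$ lies in the closed $3K$-neighborhood of $\Lambda o$. Since $R$ is arbitrary, $L(\Lambda)=L$, a contradiction.
\end{proof}

To allow torsion, we need one more fact.

\begin{lemma}\label{wpd}
Under the assumptions of Theorem~\ref{mixing}(2), the set $\Fix(g)$ of fixed points of $g$ in $L$ is $\nu$-null for every $g\neq1$.
\end{lemma}

\begin{proof}
Fix three distinct points $\xi_1,\xi_2,\xi_3\in L$. An isometry fixing three boundary points coarsely fixes their center. So there is $K$ such that, for every $h\in\Gamma$, an element fixing three points sufficiently close to $h\xi_1,h\xi_2,h\xi_3$ moves $ho$ by at most $K$. Let $f$ be a WPD element, and choose $m$ such that the set $E$ of elements moving $o$ and $f^mo$ by at most $K$ is finite. The kernel of the action on $L$ is contained in $E$, so it is trivial.

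If $\nu(\Fix(g))>0$, then \eqref{levy} gives conjugates $c_k$ of $g$ with $\nu(\Fix(c_k))\to1$. They lie in $E$ for large $k$, so one of them occurs infinitely often. Its fixed point set is closed and has full measure, hence equals $L$. Thus $g=1$.
\end{proof}

\subsubsection{Pasting along a random edge}

\begin{proof}[Proof of Theorem \ref{mixing}]
Let $\mathcal S=\CC_0$ in case (1) and $\mathcal S=\CC$ in case (2). For $\Lambda\in\mathcal S$, almost every point of $L$ belongs to $\Omega(\Lambda)$ by Proposition~\ref{null}. Its stabilizer in $\Lambda$ is finite, hence trivial in case (1). In case (2), it is almost surely trivial by Lemma~\ref{wpd}. So $\nu$-almost every point is free over $\Lambda$. The same holds for the walk driven by $\mu^{-1}$.

Let $U_1,U_2\subseteq\overline{\mathcal S}$ be non-empty and open, and choose $\Lambda_i\in U_i\cap\mathcal S$. There is $R\geq1$ such that $U_i$ contains every element of $\overline{\mathcal S}$ which agrees with $\Lambda_i$ on $\{g\mid\|g\|<R\}$. Fix a point $\zeta$ which is free over $\Lambda_1$. As $\nu$ has no atom, the pair $(\xi,\zeta)$ is free over $\Lambda_1$ for $\nu$-almost every $\xi$.

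Let $\varepsilon>0$. We apply Theorem~\ref{mt} and Lemma~\ref{proper}(2) to $\mu$ and to $\mu^{-1}$. They give a constant $C$ such that, for all large $k$, each of the following events has probability at least $1-\varepsilon$:
\begin{itemize}
\item the pair $(G_ko,\zeta)$ is $C$-separated over $\Lambda_1$;
\item the point $G_k^{-1}o$ is $C$-separated over $\Lambda_2$;
\item $\|G_k\|\geq4C+4\delta+R$.
\end{itemize}
When all three occur, we apply Lemma~\ref{paste} to the graph with two vertices, carrying $\Lambda_1$ and $\Lambda_2$, and one edge from the first to the second, carrying $G_k$. The two resulting groups are
\[\Lambda'=\langle\Lambda_1,G_k\Lambda_2G_k^{-1}\rangle\simeq\Lambda_1*\Lambda_2\qquad\text{and}\qquad G_k^{-1}\Lambda'G_k.\]
By items (1) and (3) of that lemma, $\Lambda'\in\mathcal S$. By item (2), $\Lambda'\in U_1$ and $G_k^{-1}\Lambda'G_k\in U_2$. Hence $\mathbb P(U_1\cap G_kU_2G_k^{-1}\neq\emptyset)\geq1-3\varepsilon$ for all large $k$.
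\end{proof}

\begin{remark}\label{compare}
We justify the two identifications made after Theorem~\ref{mixing}. The closed set $\mathcal K_\infty$ of \cite{Bon} consists of the subgroups of $\BS(m,n)$ acting freely on the Bass--Serre tree with infinite quotient. Its finitely generated members are dense in it, and they are exactly the elements of $\CC_0$.

Next, suppose that $\Gamma$ has a WPD element $f$, and that $\Lambda$ is convex cocompact with $L(\Lambda)=L$. As in \eqref{near}, $\Gamma o$ lies within some distance $K$ of $\Lambda o$. So the set $B=\{g\mid\|g\|\leq K\}$ meets every coset $\Lambda g$, and $Bo\cup Bf^mo$ is covered by finitely many balls of radius $K$, for every $m$. The WPD property with constant $2K$ shows that $B$ is finite. Thus $\Lambda$ has finite index.
\end{remark}

\section{Buildings, cube complexes and the circle}\label{applications}

We pass from $\mathrm{CAT}(0)$ spaces to hyperbolic spaces through the curtain model of Petyt, Spriano and Zalloum. We replace it by its injective hull, which is geodesic and equivariantly roughly isometric to it.

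\begin{theorem}[\cite{PSZ}]\label{curtain}
Let a group act cocompactly by isometries on a proper $\mathrm{CAT}(0)$ space $Y$. Then it acts coboundedly on a hyperbolic space $X$, on which the rank one isometries of $Y$ are loxodromic. There is an equivariant topological embedding $\partial X\to\partial Y$, whose image is dense if $\partial X\neq\emptyset$.
\end{theorem}

\subsection{Proof of Corollary \ref{km}}

For simple finitely presented Kac--Moody groups, the topological freeness that we need is proved in \cite{Ryb}. The following criterion covers the general case. A subgroup is \textbf{commensurated} if it is commensurable with all its conjugates.

\begin{proposition}\label{commensurated}
Let $\Gamma$ have an action of general type on $X$ which is faithful on $L=L(\Gamma)$. Assume that some commensurated subgroup $B$ has unbounded orbits in $X$, and that $\Gamma$ acts faithfully on $\Gamma/B$. Then the action on $L$ is topologically free.
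\end{proposition}

\begin{proof}
The set $L(B)$ is non-empty and $\Gamma$-invariant, so it equals $L$. In particular $B$ contains a loxodromic element, and at most two points of $\partial X$ have a finite $B$-orbit. These points form a $\Gamma$-invariant set, so there are none. Thus every subgroup commensurable with $B$ is of general type, with limit set $L$.

Suppose that $g$ fixes a non-empty open set $U\subseteq L$ pointwise. Let $g'$ be a conjugate of $g$ and let $p\in\Gamma/B$. The pointwise stabilizer of $\{p,gp,g'p,g'gp\}$ is commensurable with $B$. By (F1), it contains an element $b$ such that $bg'b^{-1}$ is supported in $U$. Then $bg'b^{-1}$ commutes with $g$, and it agrees with $g'$ at $p$ and at $gp$. Hence $gg'p=g'gp$. As $p$ and $g'$ are arbitrary, the normal closure of $g$ is abelian. By (F2), $g=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{km}]
We use the following standard facts, for which we refer to \cite[Chapters 5, 6 and 8]{AB}. The group $\Gamma$ acts on a thick twin building, transitively on pairs of opposite chambers. Both halves $\Delta_\pm$ are locally finite, and $\Gamma$ acts faithfully on each of them. So the stabilizers $B_\pm$ of two opposite chambers are commensurated and have trivial normal core. By thickness, any two chambers of $\Delta_+$ have a common opposite, which gives $\Gamma=B_+B_-B_+$. By Tits' lemma on irreducible $BN$-pairs, a normal subgroup not contained in $B_+$ is transitive on the chambers of $\Delta_+$.

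The Davis realization $Y$ of $\Delta_+$ is a proper $\mathrm{CAT}(0)$ space on which $\Gamma$ acts cocompactly. Caprace and Fujiwara \cite[proof of Theorem 1.1]{CF} showed that $\Gamma$ contains two rank one isometries of $Y$ with no common endpoint. So the action on the space $X$ of Theorem~\ref{curtain} is of general type. The group $B_+$ has bounded orbits in $X$, since it fixes a point of $Y$ and the curtain model is $Y$ with a new invariant metric.

The kernel of the action on $L(\Gamma)$ has bounded orbits in $X$, so it is not transitive on $\Gamma/B_+$. It is thus contained in $B_+$, hence trivial. Since $\Gamma=B_+B_-B_+$, the group $B_-$ has unbounded orbits in $X$. Proposition~\ref{commensurated} applies with $B=B_-$, and Theorem~\ref{main} concludes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cube}}

The finite subgroups of $\Gamma$ have bounded order, so $(1)\Rightarrow(2)$ by Theorem~\ref{ho}. If $a$ and $b$ are non-trivial elements of two commuting normal subgroups of a finite index subgroup, then $[a,xbx^{-1}]$ is a mixed identity of that subgroup. Thus $(2)\Rightarrow(3)$.

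Assume (3). Then finite index subgroups have trivial center, so $\Gamma$ is icc. By \cite[Propositions 2.6 and 3.5]{CS}, we may assume that the action on the cube complex is essential, that the complex is a product $Y=Y_1\times\cdots\times Y_p$ of unbounded irreducible complexes, and that a finite index subgroup $\Gamma_0$ preserves each factor. By the rank rigidity theorem \cite[Theorems A and 6.3]{CS}, a group acting essentially and cocompactly on an unbounded irreducible locally finite $\mathrm{CAT}(0)$ cube complex contains a rank one isometry. This applies to $\Gamma_0$ on each $Y_i$.

We recall two classical consequences of the icc property. Fix $y\in Y$.

First, no finite index subgroup $M$ fixes a point of $\partial Y$. Otherwise, choose distinct $m_k\in M$ such that $m_ky$ stays at bounded distance from a ray to this point. For $s$ in a finite generating set of $M$, the elements $m_k^{-1}sm_k$ move $y$ a bounded amount, so they take finitely many values. Hence some $m_km_l^{-1}$ with $k\neq l$ is central in $M$.

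Second, the action on $\partial Y$ is faithful. If $g$ acts trivially, its displacement function is convex and bounded on each ray from $y$, hence at most $d(y,gy)$ on these rays. All points of $Y$ are within a uniform distance of such a ray \cite{Ont}. So $g$ has bounded displacement, and its conjugacy class is finite by properness.

The kernels of the actions of $\Gamma_0$ on the $\partial Y_i$ therefore have trivial intersection. By (3), two non-trivial normal subgroups of $\Gamma_0$ intersect non-trivially. So $\Gamma_0$ acts faithfully on some $\partial Y_i$. Let $X$ be the hyperbolic space associated to this $Y_i$ by Theorem~\ref{curtain}. The group $\Gamma_0$ has a loxodromic element and no finite orbit in $\partial X$, so it is of general type. Its limit set is $\partial X$, which is dense in $\partial Y_i$, so the action on it is faithful.

If this action were not topologically free, Lemma~\ref{identity} would give infinitely many non-trivial elements with pairwise disjoint supports. They would generate an abelian group which is not finitely generated, contradicting \cite[Corollary II.7.6]{BH}. So Theorem~\ref{main} applies and gives (1). \qed

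\subsection{Proof of Theorem \ref{circle}}

Finite groups of homeomorphisms of the circle $\mathbb S$ are cyclic or dihedral. So high transitivity implies MIF by Theorem~\ref{ho}, and MIF implies topological freeness by Lemma~\ref{identity}. We now assume that the action is topologically free.

Call an open arc $J$ \textbf{wandering} for $\Lambda\leq\Gamma$ if $\lambda J\cap J=\emptyset$ for all $\lambda\in\Lambda\smallsetminus\{1\}$. All arcs are assumed to have non-empty interior. Let $\mathcal S$ be the set of subgroups for which every open arc contains a wandering one. It contains the trivial subgroup. We check the assumptions of Lemma~\ref{baire} for $\Lambda\in\mathcal S$.

For (B1), let $F\subseteq\Gamma\smallsetminus\{1\}$ be finite, let $x\in\mathbb S$ and let $J$ be wandering. By extreme proximality, some $h$ sends $\{x\}\cup Fx$ into $J$. Then $h^{-1}\Lambda h\cap F=\emptyset$.

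For (B2), let $T_1=\{g_j\}$ and $T_2=\{g_j'\}$ be the sets of entries of the two tuples. Let $F\subseteq\Gamma$ be a finite set containing $1$, and let $T_3$ be a set of representatives of the cosets $\Lambda f$, for $f\in F$. We build a suitable $\Lambda'$ which agrees with $\Lambda$ on $F$.

\medskip
\noindent\textbf{1st step: Separating arcs.} We claim that there are open arcs $A_1,A_2,A_3$ such that the arcs $\lambda gA_s$, for $\lambda\in\Lambda$, $s\in\{1,2,3\}$ and $g\in T_s$, are pairwise disjoint.

By successive shrinking, we first make every $gA_s$ wandering. We then treat in turn the finitely many couples of distinct pairs $(g,s)$ and $(g',s')$. Suppose that $\lambda g'A_{s'}$ meets $gA_s$. Put $u=g^{-1}\lambda g'$ and take an open arc $A'\subseteq A_{s'}$ with $uA'\subseteq A_s$. As $gA_s$ is wandering, it is disjoint from $\lambda'g'A'$ for every $\lambda'\in\Lambda\smallsetminus\{\lambda\}$. If $s=s'$, then $u\neq1$, and topological freeness lets us replace $A_s$ by a subarc of $A'$ which is disjoint from its image under $u$. If $s\neq s'$, we replace $A_{s'}$ by a subarc of $A'$ and shrink $A_s$, so that $uA_{s'}\cap A_s=\emptyset$. This proves the claim.

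\medskip
\noindent\textbf{2nd step: Klein--Maskit combination.} Choose a closed arc $I'\subseteq A_2$, and $h\in\Gamma$ such that the closed arc $I=h(\mathbb S\smallsetminus\operatorname{int}I')$ is contained in $A_1$. Put $t_j=g_jhg_j'^{-1}$. To the $2r$ letters $t_j^{\pm1}$ we attach the arcs $I(t_j)=g_jI$ and $I(t_j^{-1})=g_j'I'$. Every letter $t$ then satisfies
\[t\big(\mathbb S\smallsetminus\operatorname{int}I(t^{-1})\big)=I(t).\]
Let $P$ be the union of the pairwise disjoint arcs $\lambda I(t)$, and let $W$ be the interior of $\mathbb S\smallsetminus P$. By the first step, $W$ contains $fA_3$ for every $f\in F$, and $\overline W$ contains the endpoints of every $I(t)$.

By ping-pong, a reduced word $\lambda_0u_1\lambda_1\cdots u_l\lambda_l$, with $l\geq1$ letters $u_i$, sends $\mathbb S\smallsetminus P$ into $\lambda_0I(u_1)$. So $\Lambda'=\langle\Lambda,t_1,\ldots,t_r\rangle$ is the free product $\Lambda*F_r$, and $wW\cap W=\emptyset$ for $w\in\Lambda'\smallsetminus\Lambda$. In particular $\Lambda'\cap F=\Lambda\cap F$.

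\medskip
\noindent\textbf{3rd step: The group $\Lambda'$ belongs to $\mathcal S$.} An arc in $W$ which is wandering for $\Lambda$ is wandering for $\Lambda'$. So it suffices to find a wandering subarc of any open arc $J$ contained in the invariant open set $Z=\mathbb S\smallsetminus\overline{\Lambda'W}$.

Such an arc meets $P$ and contains no endpoint of any $\lambda I(t)$. It therefore lies in the interior of a unique arc $\lambda_0I(u_1)$. The arc $(\lambda_0u_1)^{-1}J$ lies in $Z$ and is disjoint from $I(u_1^{-1})$. Iterating, we attach to all points of $J$ the same infinite reduced word $\lambda_0u_1\lambda_1u_2\cdots$. This word is an end of the Bass--Serre tree $\mathcal T$ of $\Lambda'$, for the splitting with one vertex group $\Lambda$ and $r$ loops with trivial edge groups. The resulting map $c\colon Z\to\partial\mathcal T$ commutes with $\Lambda$ and with each letter, so it is equivariant. Hence any $w\in\Lambda'$ with $wJ\cap J\neq\emptyset$ fixes the end $c(J)$.

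As edge stabilizers are trivial, the stabilizer of this end is either trivial or generated by a hyperbolic automorphism $w$ of $\mathcal T$. In the first case, $J$ is wandering. In the second case, $w$ is conjugate to a cyclically reduced word $\lambda_0u_1\cdots\lambda_{l-1}u_l$ with $l\geq1$. This word sends the closed arc $\lambda_0I(u_1)$ into itself. So $w^2$ preserves the orientation and has a fixed point, and $\langle w^2\rangle$ acts properly on $\mathbb S\smallsetminus\Fix(w^2)$. The infinite cyclic group $\langle w\rangle$ then acts properly, hence freely, on this set, which is dense by topological freeness. Thus $J$ contains an arc which is wandering for $\langle w\rangle$, and therefore for $\Lambda'$.

This proves (B2), and Lemma~\ref{baire} shows that $\Gamma$ is highly transitive. \qed

\begin{remark}
Both proofs of high transitivity use the geometry of the space to keep the wandering points of $\Lambda'$ dense. We do not know whether every countable group with a topologically free, extremely proximal action on an infinite compact space is highly transitive.
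\end{remark}

\end{document}
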